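\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{paralist}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\newcommand{\birth}{\mathit{birth}}
\newcommand{\low}{\mathit{low}}

\begin{document}
\title{Mondshein Sequences from Lowpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mondshein sequences, also called non-separating ear decompositions, extend canonical orderings from planar graphs to all $3$-connected graphs. Schmidt [SIAM J.\ Comput.\ 45(6)] proved that they can be computed in linear time. His proof calls an intricate linear-time algorithm for Barnette--Gr\"unbaum construction sequences and then follows the construction through a long case distinction.

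We give a short proof of the same theorem that needs neither. A depth-first search splits the graph into paths according to their first and second lowpoints. We show that these paths can be added greedily, and that each addition is absorbed by at most three applications of one rerouting operation. The only results we import are two general data structures for lists. The original proof uses both as well, and they save only a logarithmic factor.
\end{abstract}

\section{Introduction}
Many algorithms for drawing and encoding planar graphs rest on the canonical orderings of de Fraysseix, Pach and Pollack~\cite{FPP} and Kant~\cite{Kant}. Such an ordering builds the graph path by path, keeping the finished part $2$-connected and the rest connected. Mondshein~\cite{Mondshein} and, independently, Cheriyan and Maheshwari~\cite{CM} showed that every $3$-connected graph can be built in this way. Their algorithms take time $O(m^2)$ and $O(nm)$, respectively.

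Schmidt~\cite{Schmidt16} linked these lines of work and reduced the running time to $O(m)$. To our knowledge, his is the only proof of this bound; the edge-connectivity analogue in~\cite{SS} follows the same outline. The proof has three ingredients. The first is the main algorithm of~\cite{Schmidt13}, which constructs the graph from $K_4$ by Barnette--Gr\"unbaum operations. That algorithm decomposes the graph into paths called chains, sorts them into five types, bundles some of them into caterpillars and orders the resulting segments by means of overlap graphs. The second is a labeling scheme that tracks the two prescribed edges through the construction. The third is the Path Replacement Lemma, which updates the sequence after each operation. It has eight cases, and three more for a subdivision of the edge that has to be avoided.

We prove the full theorem (Theorem~\ref{thm:main}) without invoking any of these. We keep the plan of updating ears along a construction of the graph, and shorten both of its halves.
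\begin{itemize}
\item[--] We choose the chains by lowpoints and break ties by the \emph{second} lowpoint. Then whole chains can be added greedily, one at a time, and the process cannot get stuck (Lemma~\ref{lem:progress}). No caterpillars, segments or phases are needed.
\item[--] We do not start from $K_4$, and we do not require the intermediate graphs to be simple or $3$-connected. The three prescribed vertices are present from the start and are never relabeled.
\item[--] We update the ears by a single operation. Its one degree of freedom, the side of the ear that is released, replaces the case distinction (Lemma~\ref{lem:update}).
\end{itemize}

Several ideas come from earlier work. Paths guided by first and second lowpoints go back to Hopcroft and Tarjan~\cite{HT}. Chains, their parents and their use as construction steps are from~\cite{Schmidt13}. The closest relative of our greedy process is that of Mehlhorn, Neumann and Schmidt~\cite{MNS} for $3$-\emph{edge}-connectivity, where no tie-breaking is needed. The sweep in Lemma~\ref{lem:order} is a variant of the sweeps for overlapping intervals used in~\cite{Schmidt13,MNS}; see also~\cite{OZ}. Our rerouting operation merges the operations \emph{leg} and \emph{belly} of~\cite{Schmidt16}, and the choice of data structures is from that paper, too.

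Section~\ref{sec:prelim} contains the definitions and the two data structures. Section~\ref{sec:chains} constructs the graph from its chains, and Section~\ref{sec:computing} turns this construction into a Mondshein sequence. Section~\ref{sec:applications} lists the applications that inherit the shorter proof.

\section{Preliminaries}\label{sec:prelim}
Throughout, $G=(V,E)$ is a simple $3$-connected graph with $n$ vertices and $m$ edges, and $rt$ and $ru$ are two distinct edges of $G$. Thus $n\geq 4$ and all degrees are at least three. Auxiliary graphs may have parallel edges but no loops. The \emph{inner vertices} of a path are those different from its endpoints; in a cycle, all vertices count as inner. The subpath of a path $P$ between $x$ and $y$ is $P[x,y]$.

An \emph{ear decomposition} of $G$ is a partition of $E$ into \emph{ears} $P_0,P_1,\ldots$, where $P_0$ is a cycle and every other $P_i$ is a path that has precisely its two endpoints in common with $P_0\cup\dots\cup P_{i-1}$. An ear is \emph{long} if it has an inner vertex.

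\begin{definition}[\cite{Mondshein,CM,Schmidt16}]\label{def:mondshein}
An ear decomposition of $G$ is a \emph{Mondshein sequence through $rt$ and avoiding $u$} if
\begin{compactenum}
\item $P_0$ contains $rt$,
\item the last long ear has $u$ as its only inner vertex and does not contain $ru$, and
\item for every other long ear $P_i$, each inner vertex of $P_i$ has a neighbor outside $P_0\cup\dots\cup P_i$.
\end{compactenum}
\end{definition}

We describe our construction steps by the operations of Barnette and Gr\"unbaum, in the version that allows parallel edges. We use no theorem about them.

\begin{definition}[\cite{BG,Schmidt13}]\label{def:bg}
A \emph{BG-operation} adds an edge between two distinct vertices, where either
\begin{compactenum}[(a)]
\item both vertices are old, that is, already present, or
\item one is new and subdivides an edge $e$, and the other is old and not an endpoint of $e$, or
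\item both are new and subdivide two edges that are neither identical nor parallel.
\end{compactenum}
The operation \emph{spares $rt$} if it neither subdivides $rt$ nor adds an edge parallel to $rt$.
\end{definition}

As in~\cite{Schmidt16}, we compute on a unit-cost word-RAM. The following two results are used only for the running time in Section~\ref{sec:computing}.

\begin{theorem}\label{thm:ds}
Each of the following can be maintained in linear space and amortized constant time per operation.
\begin{compactenum}[(a)]
\item \textup{(\cite{DS,Bender})} A total order, under inserting an element directly before or after a given one, and comparing two elements.
\item \textup{(\cite[Section~3.2, Theorem~1]{Djidjev})} A collection of edge-disjoint paths, under creating a path with one edge; subdividing an edge; cutting out the subpath between two inner vertices $x,y$ of a path as a path of its own, while a new edge $xy$ closes the gap; and returning the label of the path that contains a given edge.
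\end{compactenum}
\end{theorem}

\section{Constructing the Graph from Chains}\label{sec:chains}
Let $T$ be the tree of a depth-first search that starts at $r$ with the edge $rt$. As $G-r$ and $G-\{r,t\}$ are connected, $r$ and $t$ have exactly one child each. We write $x<y$ if $x$ is a proper ancestor of $y$, and $T(y)$ for the subtree rooted at $y$. Tree edges are directed away from the root. All other edges are \emph{back edges} and are directed from the descendant to the ancestor.

For an edge $e\neq rt$ that leaves a vertex $x$, consider the directed paths that start with $e$, end with a back edge and contain no other back edge. Let $A(e)$ be the set of vertices $z<x$ at which such a path ends. For a back edge $xy$ we have $A(xy)=\{y\}$. For a tree edge $xy$ we have
\begin{equation}\label{eq:A}
A(xy)=\Big(\bigcup_{f\text{ leaves }y}A(f)\Big)-\{x\},
\end{equation}
and this set is non-empty, since $x$ does not separate $T(y)$ from $r$. The \emph{lowpoints} $\low_1(e)$ and $\low_2(e)$ are the smallest and the second smallest element of $A(e)$, with $\low_2(e):=\infty$ if $|A(e)|=1$. By~\eqref{eq:A}, all lowpoints can be computed bottom-up in time $O(m)$.

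For every vertex $y\notin\{r,t\}$, choose an edge $f$ leaving $y$ for which $(\low_1(f),\low_2(f))$ is lexicographically smallest, and call it \emph{preferred}. By~\eqref{eq:A}, this edge exists and has the same first lowpoint as the tree edge that enters $y$.

\begin{definition}
A \emph{chain} starts with a non-preferred edge $e\neq rt$ and follows preferred edges until it has traversed a back edge. In particular, a non-preferred back edge is a chain by itself.
\end{definition}

All edges of a chain have the same first lowpoint. Hence a chain is a path that descends in $T$ from its first vertex $x$ and then takes one back edge to this lowpoint, which is a proper ancestor of $x$. The chains partition $E-\{rt\}$. Every vertex $y\notin\{r,t\}$ is an inner vertex of exactly one chain, namely the one that contains the tree edge entering $y$ and the preferred edge leaving $y$. Exactly one chain $C_0$ starts at $t$, and it ends at $r$. Every other chain starts at an inner vertex of a unique chain, its \emph{parent}. This makes the chains a tree with root $C_0$.

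\paragraph{The greedy process:}
Let $C_0,\ldots,C_h$ be the path in this tree from $C_0$ to the chain that has $u$ as an inner vertex. We first add these \emph{initial} chains to the edge $rt$. We then add the other chains one at a time, each after its parent.

At any moment, let $H$ be the union of $rt$ and the added chains. By induction, $H$ contains the tree path from $r$ to each of its vertices. Therefore a chain that is about to be added meets $H$ in precisely its endpoints. A vertex is \emph{real} if it is $u$ or an endpoint of an added chain; thus $r$, $t$ and $u$ are real. The real vertices cut the added chains into subpaths called \emph{links}. A non-real vertex of $H$ lies on just one link and has degree two in $H$. The \emph{skeleton} is the graph on the real vertices whose edges are $rt$ and the links. Once all chains are added, $H=G$ has no vertex of degree two, so the skeleton is $G$.

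\begin{definition}
A chain is \emph{waiting} if its parent has been added but the chain itself has not. A waiting chain is \emph{blocked} if one link of its parent contains both its endpoints, and \emph{ready} otherwise.
\end{definition}

After the initial chains, the \emph{greedy process} adds ready chains in any order for as long as there are any. We show that its steps are BG-operations, that it adds all chains, and that it can be run in linear time.

\begin{lemma}\label{lem:bg}
Every step of the greedy process changes the skeleton by a BG-operation that spares $rt$.
\end{lemma}
\begin{proof}
Let a ready chain from $v$ to $w<v$ be added, and let $C$ be its parent. In the skeleton, those of $v$ and $w$ that were not real subdivide their links, and an edge $vw$ is added. This spares $rt$, as $v\notin\{r,t\}$.

Suppose that some link contains both $v$ and $w$, at least one of them as an inner vertex. If $v$ is inner, the link belongs to $C$. If $w$ is inner, both endpoints of the link's chain are ancestors of $w$; then $v$ is an inner vertex of that chain, and again the link belongs to $C$. This contradicts readiness.

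It remains to exclude that $v$ and $w$ are inner vertices of two parallel links $L$ and $L'$, respectively. Let $a$ and $b$ be the first vertices of $L$ and $L'$. As $L$ contains the tree path from $a$ to $v$ but not $w$, we have $b<w<a$. So $L'$ is the tree path from $b$ to $a$, and $L$ ends at $b$ with the back edge of $C$. The first vertex $s$ of $C$ is real and satisfies $b<s\leq a$. Hence $s=a$ and $C=L$. In particular, $C$ has no real inner vertex and is not initial. Now $L'$ contains the tree edge entering $a$, so it is part of the parent of $C$. It joins the endpoints of $C$ and has never had a real inner vertex. Thus $C$ was blocked when it was added, a contradiction.
\end{proof}

The next lemma is the reason for using second lowpoints.

\begin{lemma}\label{lem:progress}
As long as some chain has not been added, some chain is ready.
\end{lemma}
\begin{proof}
Suppose not. Then there are waiting chains, and each waiting chain $D$ has both endpoints on a link $L(D)$ of its parent. We claim that
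\begin{equation}\label{eq:claim}
A(e)\subseteq V(L(D))\qquad\text{for every waiting chain $D$ with first edge $e$.}
\end{equation}
Take a counterexample $D$ whose first vertex $x$ is as deep in $T$ as possible. Let $C$ be its parent, $L:=L(D)$, $\ell:=\low_1(e)$ and $z\in A(e)-V(L)$. Then $\ell<z<x$, so $L$ contains $\ell$ and $x$ but not the tree path between them. Hence $L$ ends at $\ell$ with the back edge of $C$, and its first vertex $a$ satisfies $z<a$. The preferred edge $f$ leaving $x$ lies on $C$, so $\low_1(f)=\ell=\low_1(e)$. Since $f$ was preferred to $e$,
\[
\ell<\low_2(f)\leq \low_2(e)\leq z<a .
\]
Thus $z':=\low_2(f)$ is not on $L$. A directed path that witnesses $z'\in A(f)$ starts along $L$. It must leave $L$ at an inner vertex $x'>x$ of $L$, by a non-preferred edge $e'$. As $x'$ is not real, the chain $D'$ that starts with $e'$ is waiting, and $L(D')=L$. But $z'\in A(e')$, so $D'$ is a deeper counterexample. This proves~\eqref{eq:claim}.

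For a waiting chain $D$ with first edge $e=xy$, let the subgraph $B(D)$ consist of $e$ and, if $e$ is a tree edge, of all edges incident to vertices of $T(y)$. It meets $H$ only in $A(e)\cup\{x\}$, hence only in $L(D)$ by~\eqref{eq:claim}. Every edge $g\notin H$ lies in some $B(D)$: walk from $r$ along $T$ to the tail of $g$ and then along $g$; the first edge of this walk outside $H$ starts a suitable $D$.

Now fix a waiting chain $D$ and let $L:=L(D)$. Let $X$ consist of the inner vertices of $L$ and of all vertices outside $H$ that lie in some $B(D')$ with $L(D')=L$. By the previous paragraph, every neighbor of $X$ outside $X$ is an endpoint of $L$. The set $X$ is non-empty, as otherwise $D$ and $L$ would be parallel edges of $G$. It contains none of $r$, $t$ and $u$, and one of these three is not an endpoint of $L$. So the two endpoints of $L$ separate $G$, which is impossible.
\end{proof}

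\begin{remark}
Without the tie-breaking rule, the lemma fails already for $K_4$. Let $T$ be the path $r,t,u,x$, and prefer the back edge $ur$ to the tree edge $ux$. Then the only waiting chain is $u,x,r$, and it is blocked.
\end{remark}

\begin{lemma}\label{lem:order}
A complete run of the greedy process, together with its BG-operations, can be computed in time $O(m)$.
\end{lemma}
\begin{proof}
Number the vertices of each chain $C$ consecutively along $C$. Regard each child of $C$ that has both endpoints on $C$ as an \emph{interval}, which \emph{covers} the vertices of $C$ strictly between these endpoints. A waiting chain is ready if and only if it is not an interval or it covers a real vertex. In particular, a ready chain stays ready until it is added.

With one bucket sort for all chains, we list at each position of each chain the intervals having this left end, ordered by decreasing right end. For an inner vertex $x$ of $C$, let $\lambda(x)$ be the largest left end of an interval that covers $x$, if there is one. These values are found by one sweep along $C$ with a stack. On reaching $x$, push $x-1$, and then pop as long as the top is not the left end of an interval covering $x$. A popped position is of no use for any later vertex, so the remaining top, if any, is $\lambda(x)$.

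We keep a queue of chains and fill it by two rules, which we also apply to the initial chains and the initially real vertices.
\begin{compactitem}
\item When a chain is added, enqueue those of its children that are not intervals.
\item When an inner vertex $x$ of a chain becomes real and $\lambda(x)$ exists, move all intervals that cover $x$ from the front of the list at $\lambda(x)$ to the queue.
\end{compactitem}
We repeatedly take a chain from the queue and add it, unless it is initial. Only ready chains are added in this way. Each chain is enqueued at most once, so the total time is $O(m)$.

Suppose that the queue is empty and some chain is still ready. By the first rule, it is an interval $[i,j]$. Let $x$ be the leftmost real vertex it covers; then $i\leq\lambda(x)<x$. By the second rule, all intervals that have left end $\lambda(x)$ and cover $x$ have been added. So $\lambda(x)$ is real, and $\lambda(x)=i$ by the choice of $x$. But then $[i,j]$ is one of these added intervals, a contradiction. By Lemma~\ref{lem:progress}, all chains have been added.

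Finally, we determine the subdivided links. Store each chain as a doubly-linked list, and delete the inner vertices in the reverse of the order in which they became real. When a vertex that was not initially real is deleted, its two list neighbors delimit the link that it subdivided.
\end{proof}

\section{Computing a Mondshein Sequence}\label{sec:computing}
We now maintain long ears in the skeleton while it grows. The requirements on $r$, $t$ and $ru$ are postponed to the very end, which leaves the following invariant.

\begin{definition}
Let $S$ be a graph that contains $r$, $t$, $u$ and exactly one edge $rt$. Let $P_0,\ldots,P_k$ be paths in $S$ whose sets of inner vertices are non-empty and partition $V(S)-\{r,t\}$. Put $\birth(x):=i$ for the inner vertices $x$ of $P_i$, and $\birth(r):=\birth(t):=-1$. A vertex is \emph{later} than another if its birth is larger. The sequence $P_0,\ldots,P_k$ is a \emph{draft} of $S$ if
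\begin{compactenum}
\item[(D1)] both endpoints of each $P_i$ have birth less than $i$, and
\item[(D2)] every vertex other than $r$, $t$ and $u$ has a later neighbor.
\end{compactenum}
An edge other than $rt$ is \emph{free} if it lies on no $P_i$.
\end{definition}

By~(D1), the larger of the two births at any edge of $P_i$ is $i$. In particular, the paths are edge-disjoint.

The initial chains $C_0,\ldots,C_h$ form a draft of the first skeleton. Each has a real inner vertex, namely $u$ or the first vertex of the next chain, and~(D1) holds by the order in which they were added. Every real vertex other than $u$ is an endpoint of some $C_i$, and its skeleton neighbor on $C_i$ is later.

\paragraph{Rerouting:}
Let $vw$ be a free edge with $\birth(w)\leq\birth(v)$. Then $v\notin\{r,t\}$, so $v$ is an inner vertex of $P:=P_{\birth(v)}$. If $w$ lies on $P$, let $z:=w$. Otherwise, let $z$ be an endpoint of $P$ \emph{of our choice}. To \emph{reroute along $vw$}, replace the subpath $P[v,z]$ of $P$ by the edge $vw$. We say that $P[v,z]$ is \emph{released}. If the released path has an inner vertex, insert it into the sequence directly after the modified $P$. Otherwise, its only edge becomes free.

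The modified $P$ is a path that still has $v$ as an inner vertex. Each of its endpoints is an old endpoint of $P$ or is the vertex $w\notin P$, which is born before $v$. Each endpoint of the released path lies on the modified $P$ or is an old endpoint of $P$. The only effect on the order of births is that the inner vertices of $P$ may be split into two consecutive classes. This gives the following.

\begin{observation}\label{obs:reroute}
Rerouting preserves \textup{(D1)} and every strict inequality between births. If the released path has an inner vertex, then $v$ and $z$ both have a later neighbor afterward.
\end{observation}

\begin{lemma}\label{lem:update}
Let $S'$ arise from $S$ by a BG-operation that spares $rt$. Then any draft of $S$ can be turned into a draft of $S'$ by at most two subdivisions and at most three reroutings.
\end{lemma}
\begin{proof}
\emph{Step 1: Put the edges to be subdivided on paths.} Consider these edges in turn, and reroute along each edge $e$ that is free when its turn comes. If a second edge $e'$ is to be subdivided, we make sure that the released path is not $e'$, so that $e'$ does not become free. This is always possible. If $z$ is prescribed, the released path has the same endpoints as $e$, whereas $e'$ is not parallel to $e$. Otherwise, we can choose between two different released paths.

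\emph{Step 2: Subdivide.} Subdivide these edges within their paths, and add the new edge $vw$ as a free edge. A subdividing vertex receives the larger of the two births at the subdivided edge. Hence (D1) still holds, and so does~(D2) for all old vertices.

\emph{Step 3: Give the new vertices later neighbors.} Choose the names such that $\birth(w)\leq\birth(v)$ and, in case of equality, such that $v$ is new if possible. If $v$ is old, we are done, as $w$ is then old or has the later neighbor $v$.

If $v$ is new, reroute along $vw$ such that the released path has an inner vertex. This is again always possible. Let $P:=P_{\birth(v)}$. The neighbors of $v$ on $P$ are the endpoints of the edge it subdivides, and $w$ is neither of them by Definition~\ref{def:bg}. So if $w\in P$, then $P[v,w]$ has an inner vertex. If $w\notin P$, we release a side of $v$ that contains an old inner vertex of $P$. By Observation~\ref{obs:reroute}, $v$ now has a later neighbor. So does $w$, because $w=z$ or $v$ is later than $w$.
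\end{proof}

\paragraph{Computational Complexity:}
Direct each path of the draft and store its inner vertices in a doubly-linked list, with pointers to the first and the last one. Each inner vertex points to its two edges on the path, and each edge records whether it is free. A subdivision inserts one vertex next to another one in a list. A rerouting moves one run of consecutive vertices, possibly empty, to a new list. Both change $O(1)$ pointers, and no list is ever reversed. Apart from following pointers, Lemma~\ref{lem:update} asks $O(1)$ questions of three kinds:
\begin{compactenum}[(i)]
\item Which list contains a given vertex?
\item Which of two lists comes first in the draft?
\item Which of two vertices comes first in their common list?
\end{compactenum}
For~(ii), we keep the lists in the structure of Theorem~\ref{thm:ds}(a). For~(iii), a second such structure holds the vertices in an order in which every list is increasing; moving a run to a new list requires no update there. For~(i), we mirror each list by a path in the structure of Theorem~\ref{thm:ds}(b). This path has one edge per list element, and in addition dummy edges, including one at each end. Insertions and new dummy edges are subdivisions. Moving a run is a cut, whose gap-closing edge becomes a dummy. After a cut, we look up the labels of the two resulting paths and attach their lists to them.

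Hence each application of Lemma~\ref{lem:update} takes amortized constant time, and we arrive at the theorem of~\cite{Schmidt16}.

\begin{theorem}\label{thm:main}
For every $3$-connected graph $G$ and any two distinct edges $rt$ and $ru$ of $G$, a Mondshein sequence through $rt$ and avoiding $u$ can be computed in time and space $O(m)$.
\end{theorem}
\begin{proof}
Run the greedy process (Lemma~\ref{lem:order}). Start with the draft of initial chains and update it after each of the at most $m$ steps (Lemmas~\ref{lem:bg} and~\ref{lem:update}). In time and space $O(m)$, this gives a draft $P_0,\ldots,P_k$ of $G$. By~(D1), the endpoints of $P_0$ are $r$ and $t$.

Suppose that $t$ has no neighbor outside $P_0$. Having degree at least three, $t$ is then joined by a free edge to an inner vertex of $P_0$ that is not next to $t$ on $P_0$. Rerouting along this edge releases a path with an inner vertex. So we may assume that $t$ has a neighbor outside $P_0$.

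The inner vertices of the last path $P_k$ have no later neighbors, so by~(D2) the only one is $u$. As $n\geq4$, this implies $k\geq1$. Hence $r$ has the neighbor $u$ outside $P_0$. Choose two neighbors $x,y\neq r$ of $u$ and replace $P_k$ by the path $x,u,y$; this changes no birth. Finally, close $P_0$ to a cycle with $rt$, and append every unused edge as an ear of its own.

The result is an ear decomposition by~(D1). It satisfies Conditions~1 and~2 of Definition~\ref{def:mondshein} by construction. We have just verified Condition~3 for $r$ and $t$, and for all other vertices it is~(D2).
\end{proof}

\begin{remark}
Balanced search trees support all updates and the questions (i)--(iii) in time $O(\log n)$ each. Without Theorem~\ref{thm:ds}, the same algorithm therefore runs in time $O(m\log n)$. Note also that we never assumed that a Mondshein sequence exists; the proof establishes this as well.
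\end{remark}

\section{Applications}\label{sec:applications}
Schmidt~\cite[Section~5]{Schmidt16} derives five linear-time algorithms for $3$-connected graphs from Mondshein sequences. They compute three independent spanning trees, preprocess a graph for reporting three internally disjoint paths, test planarity, find a nested family of contractible subgraphs, and find a $3$-partition. These reductions do not depend on how the sequence is obtained. With Theorem~\ref{thm:main} proved as above, they no longer rely on the algorithm of~\cite{Schmidt13}.

\end{document}
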